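\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{LM}{Lemma}[section]
\newtheorem{THM}[LM]{Theorem}
\newtheorem{Q}[LM]{Question}
\newtheorem{CL}[LM]{Claim}
\newtheorem{CON}[LM]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}

\begin{document}

\title[Seifert fibered surgeries without seiferters]
{Seifert fibered surgeries in which no trivial knot becomes a fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonzero integer $n$ we construct infinitely many hyperbolic
knots whose $n$-surgery is a Seifert fiber space in which no fiber comes
from a trivial knot of the original $3$-sphere.
This disproves a conjecture of Miyazaki and Motegi.
The knots have no orientation preserving symmetry, so they are neither
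strongly invertible nor primitive/Seifert-fibered.
The Brieskorn sphere $\Sigma(2,5,17)$ is obtained from infinitely many of them.
\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$ and an integer $n$, write $(K;n)$ for the
result of $n$-surgery on $K$. The core of the filling solid torus is the
\textit{dual knot}. A Seifert fiber space over $S^2$ with exactly three
exceptional fibers, of indices $n_1,n_2,n_3$, has
\textit{type} $S^2(n_1,n_2,n_3)$.

The basic source of Seifert fibered surgeries is Dean's
\textit{primitive/Seifert-fibered construction} \cite{D}, which extends
Berge's construction of lens space surgeries \cite{B}.
There the knot lies on a genus two Heegaard surface of $S^3$, and adding a
$2$-handle along it turns one handlebody into a solid torus and the other
into a Seifert fiber space. Such knots are strongly invertible.

Mattman, Miyazaki and Motegi \cite{MMM} showed that this construction
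does not give all Seifert fibered surgeries: they found infinitely many
on knots which have cyclic period $2$ but are not strongly invertible.
Examples on knots without symmetry were later given by Deruelle, Miyazaki
and Motegi \cite{DMM} and by Teragaito \cite{Te}. Teragaito's knots all
have the same $4$-surgery, of type $S^2(2,6,7)$.
There are also strongly invertible examples, due to Song (see \cite{MMM})
and to Eudave-Mu\~noz, Jasso, Miyazaki and Motegi \cite{EJMM}.

A more general explanation of Seifert fibered surgeries has been proposed.
A \textit{seiferter} for $(K;n)$ is a knot $c\subset S^3-N(K)$ which is
trivial in $S^3$ and is a fiber of some Seifert fibration of $(K;n)$
\cite{DMM}. Primitive/Seifert-fibered surgeries have seiferters \cite{MM7},
and so do the surgeries constructed in \cite{MMM}, \cite{DMM} and
\cite{EJMM}. The following is due to Miyazaki and Motegi \cite{MM3}; see
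also \cite[Section 3]{MMM}.

\begin{CON}
\label{conj}
If $(K;n)$ is a Seifert fiber space, then this surgery has a seiferter.
\end{CON}

We show that the conjecture fails for every nonzero integral slope.
By a \textit{symmetry} of $K$ we shall mean an orientation preserving
diffeomorphism of $S^3$ of finite order, other than the identity, which
leaves $K$ invariant.

\begin{THM}
\label{main}
Let $n\neq 0$ and $m\ge 1$ be integers. There are a Seifert fiber space
$M$ of type
\[
S^2\bigl(2,\ 4m+1,\ (4m+3)(|n|+2)-4\bigr)
\]
and infinitely many hyperbolic knots $K$ with $(K;n)\cong M$ such that
\begin{enumerate}
\item[(i)] the surgery $(K;n)$ has no seiferter, and
\item[(ii)] $K$ has no symmetry. In particular, $K$ is not strongly
invertible, lies on no genus two Heegaard surface of $S^3$, and is not
primitive/Seifert-fibered.
\end{enumerate}
\end{THM}

Part (ii) strengthens the main theorem of \cite{MMM}, and gives families
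like Teragaito's for every nonzero slope and infinitely many manifolds.
Part (i) is the principal new point. It rests on the following
obstruction. Here $\Delta_K$ is the Alexander polynomial, and the
\textit{breadth} $\br P$ of a Laurent polynomial $P$ is the difference
between its highest and lowest exponents.

\begin{THM}
\label{bound}
Let $M$ be a Seifert fiber space over $S^2$ with $|H_1(M)|=n<\infty$, and
let $f$ be a fiber of $M$. There is a constant $B(M,f)$ such that
$\br\Delta_K\le B(M,f)$ whenever $K\cup c$ is a link in $S^3$ with $c$ a
trivial knot and $((K;n),c)\cong (M,f)$.
\end{THM}

The proof uses the work of J.~Rasmussen and S.~D.~Rasmussen \cite{RR} on
manifolds with two L-space fillings. Seiferters and L-spaces were studied
together earlier by Motegi \cite{Mot}.

Given Theorem~\ref{bound}, we need knots with a common Seifert fibered
surgery and Alexander polynomials of unbounded breadth. We start from knots
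of Martelli and Petronio \cite{MP}, and apply to them what is essentially
the operation $(*n)$ of Abe, Jong, Luecke and Osoinach \cite{AJLO}, a
development of Osoinach's annulus twist \cite{Os}.
That unknotting number one knots are suitable for such operations was
observed in \cite{AJOT}, and growth of the Alexander polynomial was proved
in \cite{AJLO} under a diagrammatic hypothesis. We describe the operation
by curves on a once-punctured torus, and prove all that we need about it.

\section{Examples}

Fix integers $m,n\ge 1$ and put
\[
N=n+2,\qquad r_1=4m+1,\qquad r_2=(4m+3)N-4 .
\]
Note that $5\le r_1<r_2$. We write $I=[0,1]$, and $\doteq$ denotes equality
up to multiplication by $\pm$ a monomial.

We shall use the following facts on Reidemeister torsion \cite{Tu}.
The torsion of a knot exterior is $\Delta_K(t)/(1-t)$, and that of the
exterior of a link with several components is its multivariable Alexander
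polynomial. If $Y$ is obtained from $X$ by a Dehn filling with core
$\gamma$, and $\chi$ is a homomorphism from $H_1(Y)$ to the multiplicative
group of a field with $\chi(\gamma)\ne1$, then
\begin{equation}
\label{glue}
\tau^\chi(X)\doteq (1-\chi(\gamma))\,\tau^\chi(Y).
\end{equation}

\medskip

\noindent
\textbf{Example.}
Draw three round circles in the plane, permuted by a rotation of order
three, so that any two of the disks they bound overlap but no point lies in
all three. Orient the circles counterclockwise and make all six crossings
positive. This is the alternating chain link $L=C_0\cup C_1\cup C_2$, and
all its linking numbers are $1$. Perform surgery on the Hopf link
$C_1\cup C_2$ with coefficients
\[
\frac{m+1}{m}\qquad\text{and}\qquad \frac{mN-1}{(m+1)N-1}.
\]
Since $(m+1)(mN-1)-m((m+1)N-1)=-1$, the result is $S^3$.
Let $K_0$ be the image of $C_0$, and let $M=(K_0;n)$.

In Claim~\ref{torus} we find a once-punctured torus $T\subset M$, and after
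it we choose standard generators $x,y$ of $\pi_1(T)$ such that $x$
represents the dual knot of $K_0$. Define an automorphism $\psi$ of
$\pi_1(T)$ by
\begin{equation}
\label{psi}
\psi(x)=xy,\qquad \psi(y)=y(xy)^n .
\end{equation}
For $k\ge0$ let $a_k\subset T$ be the simple closed curve representing
$\psi^k(x)$. Surgery on $a_k$ along the slope given by $T$ turns $M$ into
$S^3$ (Claim~\ref{surgery}). Let $K_k\subset S^3$ be the dual knot of this
surgery. With a suitable orientation of $S^3$, these knots satisfy:
\begin{enumerate}
\item $(K_k;n)\cong M$, and $M$ has type $S^2(2,r_1,r_2)$,
\item $\br\Delta_{K_k}\to\infty$ as $k\to\infty$,
\item $K_k$ is hyperbolic for all large $k$, and
\item $K_k$ has no symmetry if $k\ge2$.
\end{enumerate}

\medskip

We first deduce the main theorem from these properties and
Theorem~\ref{bound}, which is proved in Section~3.

\medskip

\noindent
\textit{Proof of Theorem} \ref{main}.
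By taking mirror images we may assume $n>0$.
The base orbifold of $M$ is hyperbolic, so the Seifert fibration of $M$ is
unique up to homeomorphism \cite[Theorem 3.8]{Sc}. Hence there are at most
four pairs $(M,f)$ with $f$ a fiber, up to homeomorphism.
By (2), $\br\Delta_{K_k}$ exceeds all four constants $B(M,f)$ when $k$ is
large, and then $(K_k;n)$ has no seiferter. Property (2) also shows that
infinitely many of the $K_k$ are distinct. By (3) and (4), for large $k$
they are hyperbolic and have no symmetry.
Finally, the hyperelliptic involution of a genus two Heegaard surface
extends over $S^3$, and any simple closed curve on the surface is isotopic
to an invariant one. So a knot on such a surface has a symmetry.
\done{Theorem~\ref{main}}

Each $C_i$ consists of two arcs of the diagram. Let $\xi_i$ be the
Wirtinger generator of the arc which borders the central region, and
$\eta_i$ that of the arc which borders the unbounded region. We number the
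components modulo $3$ so that $C_i$ passes under $C_{i+1}$ in going from
the first of these arcs to the second.

\begin{CL}
\label{Seifert}
$M$ has type $S^2(2,r_1,r_2)$. The quotient of $\pi_1(M)$ by its center is
\[
\Gamma=\langle \alpha,\beta\mid \alpha^{r_2}=\beta^{r_1}
=(\beta^{-1}\alpha)^2=1\rangle ,
\]
where $\xi_0=\alpha\beta$ and $\eta_0=\beta\alpha$.
Moreover $\br\Delta_{K_0}=2mN$.
\end{CL}

\pf
Let $t,z_1,z_2$ be the classes of the meridians of $C_0,C_1,C_2$ in
$H_1(S^3-K_0)=\langle t\rangle$. The two surgery relations give
$z_1=t^{-mN}$ and $z_2=t^{(m+1)N-1}$. The curve of slope $-1$ on
$\partial N(C_0)$ has class $t^{-1}z_1z_2=t^n$, so it has slope $n$ for
$K_0$. The cores of the two fillings have classes $t^{\pm N}$ and
$t^{\pm1}$. The Alexander polynomial of $L$, the link $6^3_1$ of \cite{Ro},
is $tz_1+tz_2+z_1z_2-t-z_1-z_2$. Thus \eqref{glue} gives
\[
(t^N-1)\Delta_{K_0}(t)\doteq
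t^{(m+1)N}-t^{(m+1)N-1}+t^{N-1}-t+t^{1-mN}-t^{-mN},
\]
and $\br\Delta_{K_0}=2mN$.

After inverting all generators if necessary, the Wirtinger relations are
\[
\eta_i=\xi_{i+1}\xi_i\xi_{i+1}^{-1},\qquad
\xi_i=\eta_{i-1}\eta_i\eta_{i-1}^{-1}.
\]
Both $(\xi_i,\eta_{i-1}\xi_{i+1})$ and $(\eta_i,\xi_{i+1}\eta_{i-1})$ are
meridian-longitude pairs of $C_i$.
Put $\alpha=\eta_2$, $\beta=\xi_1$ and $\iota=\beta^{-1}\alpha$.
The $(-1)$-surgery on $C_0$ adds the relation $\xi_0=\alpha\beta$.
Four of the Wirtinger relations then amount to
\[
\eta_0=\beta\alpha,\qquad \eta_1=\alpha^{-1}\beta\alpha,\qquad
\xi_2=\beta^{-1}\alpha\beta,
\]
and the other two say that $\iota^2$ is central. The meridian-longitude
pairs of $C_1$ and $C_2$ become $(\beta,\beta^3\iota^2)$ and
$(\alpha,\alpha^3\iota^{-2})$. Hence
$\pi_1(M)/\langle\iota^2\rangle=\Gamma$. This is a hyperbolic triangle
group, so it has trivial center.

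By \cite[Theorem 1.3]{MP}, surgery on the chain link with coefficients
$-1$, $p_1/q_1$, $p_2/q_2$ has type $S^2(2,|p_1+3q_1|,|p_2+3q_2|)$ when the
last two numbers are at least $2$. (Our $L$ is the link of \cite{MP} and not
its mirror image: their $(+1)$-filling is hyperbolic, whereas the group of
our $(-1)$-filling has nontrivial center.) This gives the type of $M$.
\done{Claim~\ref{Seifert}}

\begin{CL}
\label{unknot}
$K_0$ can be unknotted by changing a negative crossing at which the
overpass and one of the underpasses have Wirtinger generators $\xi_0$ and
$\eta_0$, in some order.
\end{CL}

\pf
View $L$ as the Montesinos link $(\frac12,\frac12,\frac12)$, the three
tangles being the clasps. A second Reidemeister move between the two arcs
of $C_0$ gives the diagram $(\frac12,\frac12,\frac12,1,-1)$.
In a clasp one strand runs inward and the other outward, while in the
tangle $1$ both run the same way. So the crossing of the tangle $1$ is
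negative. Changing it gives
$(\frac12,\frac12,\frac12,-1,-1)=(\frac12,-\frac12,-\frac12)$, which is the
$(3,3)$-torus link or its mirror image. The linking numbers are still $1$,
so the new $C_0$ is isotopic, in the complement of $C_1\cup C_2$, to the
curve of slope $1$ on $\partial N(C_1)$. This slope has distance one from
$(m+1)/m$. After the surgery on $C_1\cup C_2$ the curve is therefore a
longitude of a Heegaard solid torus of $S^3$, and so it is unknotted.
\done{Claim~\ref{unknot}}

A crossing change is the same as a band sum of one strand with a small
meridian circle of the other. Thus $K_0$ is an oriented band sum of a Hopf
link $l_0\cup l_1$, where $l_0$ is the small circle and $l_1$ is the unknot
of Claim~\ref{unknot}. Since the crossing is negative,
$\mathrm{lk}(l_0,l_1)=-1$.

Let $Z\cong S^1\times S^1\times I$ be the exterior of $l_0\cup l_1$, and let
$\mu_0,\mu_1\in H_1(Z)$ be the meridians. Let $\delta\subset Z$ be the core
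of the band, an arc joining the two boundary tori. Put
\[
H=N(l_0)\cup N(\delta)\cup N(l_1),\qquad W=S^3-\mathrm{int}H,\qquad
T_i=W\cap\partial N(l_i).
\]

\begin{CL}
\label{torus}
$M-\mathrm{int}W$ is a product $T\times I$, where $T$ is a once-punctured
torus and $T\times\{i\}=T_i$. The dual knot of $K_0$ is
$a_0\times\{\frac12\}$, where $a_0\times\{i\}$ is a meridian of $l_i$ and
of $K_0$. If $j_0,j_1:H_1(T)\to H_1(Z)$ are the isomorphisms given by $T_0$
and $T_1$, then $\Psi=j_1j_0^{-1}$ satisfies
\[
\Psi(\mu_0)=\mu_1,\qquad \Psi(\mu_1)=N\mu_1-\mu_0 .
\]
\end{CL}

\pf
We may regard $H$ as the union of $N(K_0)$ and the thickened band.
Identify $K_0$ with the boundary of $R=[-1,1]\times I$ so that
$\{\pm1\}\times I$ are the edges of the band and $[-1,1]\times\{i\}$ lies
on $l_i$. Write $\partial N(K_0)=S^1\times\partial R$, where the curves
$\{z\}\times\partial R$ have slope $n$ and the band meets this torus in
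$\{z_0\}\times\{\pm1\}\times I$. The filling solid torus is
$S^1\times[-1,1]\times I$. The thickened band is the product of a rectangle
with $I$, and it is attached to the solid torus respecting the factor $I$.
Their union is $T\times I$, where $T$ is the annulus $S^1\times[-1,1]$ with
a rectangle joining its two boundary circles. As $T\times I$ is orientable,
$T$ is a once-punctured torus. Take $a_0=S^1\times\{0\}$. Then
$j_i(a_0)=\mu_i$, so $\Psi(\mu_0)=\mu_1$.

Let $b\subset T$ be the union of $\{z_0\}\times[-1,1]$ and the core of the
rectangle. Suitably oriented, $b\times\{0\}$ is a longitude of $l_0$, of
slope $f_0$ say, and $b\times\{1\}$ is the reverse of a longitude of $l_1$,
of slope $f_1$. Thus
\[
j_0(b)=f_0\mu_0-\mu_1,\qquad j_1(b)=\mu_0-f_1\mu_1 .
\]
For $z$ away from $z_0$, the curve $\{z\}\times\partial R$ lies on
$\partial W$ and is homologous there to $b\times\{0\}-b\times\{1\}$. Its
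linking number with $K_0$ is $n$, and $K_0$ is homologous to $l_0+l_1$ in
$H$. Hence $n=(f_0-1)+(f_1-1)$, that is, $f_0+f_1=N$. The equation
$\Psi j_0(b)=j_1(b)$ now gives $\Psi(\mu_1)=N\mu_1-\mu_0$.
\done{Claim~\ref{torus}}

We identify $T$ with $T\times\{\frac12\}$ and take a base point
$*\in\partial T$. Choose simple loops $x,y$ generating $\pi_1(T)$ so that
$s=xyx^{-1}y^{-1}$ is the boundary loop and, in homology,
\[
j_0(x)=\mu_0,\qquad j_0(y)=\mu_1-\mu_0 .
\]
The automorphism $\psi$ of \eqref{psi} is induced by a product of Dehn
twists along $x$ and $y$, and it fixes $s$. By Claim~\ref{torus},
$j_0\psi=j_1$ in homology. Put
\[
x_k=\psi^k(x),\qquad y_k=\psi^k(y),\qquad \mu_k=\Psi^k(\mu_0).
\]
Then $a_k\times\{0\}$ and $a_k\times\{1\}$ have classes $\mu_k$ and
$\mu_{k+1}$ in $H_1(Z)$.

\begin{CL}
\label{surgery}
Surgery on $a_k\subset M$ along the slope given by $T$ yields $S^3$, and
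$(K_k;n)\cong M$ for one of the two orientations of $S^3$.
\end{CL}

\pf
For $k=0$ this surgery turns $T\times I$ back into the handlebody $H$, in
which $\partial T\times\{\frac12\}$, $a_0\times\{0\}$ and $a_0\times\{1\}$
bound disks. Some homeomorphism of $T$ takes $a_0$ to $a_k$. So the surgery
on $a_k$ turns $T\times I$ into a handlebody in which
$\partial T\times\{\frac12\}$, $a_k\times\{0\}$ and $a_k\times\{1\}$ bound
disks. Adding a $2$-handle to $W$ along the first curve gives $Z$. Hence
the surgered manifold is $Z$ filled along $\mu_k$ on one side and
$\mu_{k+1}$ on the other. These classes form a basis of $H_1(Z)$, so we get
$S^3$. The slope on $K_k$ which gives back $M$ is integral, and it is
$\pm n$ since $|H_1(M)|=n$.
\done{Claim~\ref{surgery}}

\begin{CL}
\label{Alexander}
$\br\Delta_{K_k}\to\infty$ as $k\to\infty$. For large $k$ we have
$\Delta_{K_k}(t)\doteq e(1-2t+\cdots)$ with $e\neq0$, the dots standing for
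higher powers of $t$.
\end{CL}

\pf
Use the arc $\{*\}\times I$ as the base point of $W$, and let
$j_0,j_1$ also denote the two maps $\pi_1(T)\to\pi_1(W)$. They agree on
$s$, and we write $s$ for the common image. Let $G=H_1(W)=H_1(Z)$ and
$\Lambda=\Z[G]$. Let $\widetilde W$ be the universal abelian cover of $W$,
and $A$ its first homology relative to the preimage of the base point.
Lifting loops gives a map $d:\pi_1(W)\to A$ with $d(gg')=dg+g\,dg'$.
The boundary map $\partial:A\to\Lambda$ sends $dg$ to $g-1$. Its image is
the augmentation ideal, and its kernel is $H_1(\widetilde W)$.

The space $\widetilde W$ is obtained from the contractible space
$\mathbb{R}^2\times I$ by removing the lifts of $N(\delta)$. So
$H_1(\widetilde W)$ is the free $\Lambda$-module generated by $ds$.
The same holds for the universal abelian cover of $T_0$. By the five lemma
$A$ is isomorphic to the corresponding module of $T_0$. Hence $A$ is free
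on $d(j_0x_k)$ and $d(j_0y_k)$, for any $k$.

For $g\in\pi_1(T)$ let $\bar g\in G$ be the common class of $j_1g$ and
$j_0\psi g$, and put
\[
\kappa(g)=d(j_1g)-d(j_0\psi g)\in\ker\partial=\Lambda\,ds .
\]
Then $\kappa(gg')=\kappa(g)+\bar g\,\kappa(g')$, and
$0=\kappa(s)=(1-\bar y)\kappa(x)+(\bar x-1)\kappa(y)$.
Since $\bar x,\bar y$ is a basis of $G$, the elements $\bar x-1$ and
$\bar y-1$ are coprime in $\Lambda$. Therefore there is $h\in\Lambda$ such
that
\[
\kappa(g)=(\bar g-1)\,h\,ds
\]
for $g=x,y$, and hence for all $g$.

Regard $x_k$ as a properly embedded arc in $T$ disjoint from $a_k$.
Cutting $T\times I$ along the disk $x_k\times I$ leaves a regular
neighborhood of $a_k$. Thus the exterior of $K_k$ is $W$ with a $2$-handle
attached along $(j_1x_k)(j_0x_k)^{-1}$. The induced map
$\theta_k:G\to H_1(S^3-K_k)=\langle t\rangle$ sends $\mu_k$ and $\mu_{k+1}$
to $t$. In particular it sends $j_0x_k$ to $t$ and $j_0y_k$ to $1$.
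Tensor $A$ with $\Z[t^{\pm1}]$ by means of $\theta_k$. The kernel of
$\partial$ on the resulting module is freely generated by $d(j_0y_k)$.
From $s=x_ky_kx_k^{-1}y_k^{-1}$ we get $ds=(t-1)\,d(j_0y_k)$. As
$\psi(x_k)=x_ky_k$, the $2$-handle kills
\begin{align*}
d(j_1x_k)-d(j_0x_k)&=d(j_0(x_ky_k))-d(j_0x_k)+\kappa(x_k)\\
&=\bigl(t+(t-1)^2\theta_k(h)\bigr)\,d(j_0y_k).
\end{align*}
Consequently
\begin{equation}
\label{formula}
\Delta_{K_k}(t)\doteq t+(t-1)^2\,\theta_k(h).
\end{equation}
Since $\br\Delta_{K_0}=2mN>2$, the support of $h$ contains a nontrivial
element of $G$.

Let $\gamma\in G$ be nontrivial and write $\theta_k(\gamma)=t^{e_k}$.
We have $\theta_k=\theta_0\Psi^{-k}$, and $\Psi$ has determinant $1$ and
trace $N\ge3$. So $e_k=c_1\lambda^k+c_2\lambda^{-k}$ for some $\lambda>1$.
The kernels of $\theta_0$ and $\theta_1$ are generated by $\mu_1-\mu_0$ and
$(n+1)\mu_1-\mu_0$, so $e_0$ and $e_1$ are not both zero. Since the $e_k$
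are integers, it follows that $c_1\ne0$. Thus $|e_k|\to\infty$.

Apply this to the differences of distinct elements of the finite set
consisting of the support of $h$ and the identity. The exponents which
$\theta_k$ assigns to the elements of this set move arbitrarily far apart.
For large $k$, therefore, \eqref{formula} splits into widely separated
nonzero groups of terms. One comes from the identity. There is at least one
other, and all the others have the form $e\,t^i(1-2t+t^2)$. Hence the
breadth tends to infinity, and one end of $\Delta_{K_k}$ has the stated
form. So does the other, as $\Delta_{K_k}(t)\doteq\Delta_{K_k}(t^{-1})$.
\done{Claim~\ref{Alexander}}

\begin{CL}
\label{hyperbolic}
$K_k$ is hyperbolic for large $k$.
\end{CL}

\pf
If a knot has a lens space surgery, then the nonzero coefficients of its
Alexander polynomial are $\pm1$ \cite[Corollary 1.3]{OS}. So
Claim~\ref{Alexander} shows that $K_k$ is neither trivial nor a torus knot.

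Suppose that $K_k$ is a satellite knot, with companion solid torus $V$ and
companion $J$. The manifold $M$ is irreducible and has infinite fundamental
group, so it has no lens space summand. Having three exceptional fibers and
finite first homology, it contains no incompressible torus.
Thus $\partial V$ compresses in the result of the surgery on $V$.
By \cite{Ga} and \cite{Sch}, such a surgery on $V$ either produces a lens
space summand, or produces a solid torus; in the latter case the knot is a
$0$ or $1$-bridge braid in $V$. So we are in the latter case, and the
winding number $w$ of $K_k$ in $V$ is at least $2$.
Embed $V$ in $S^3$ as an unknotted solid torus, preserving its preferred
longitude, and let $P$ be the image of $K_k$. Then $(P;n)$ is a union of
two solid tori, so the nonzero coefficients of $\Delta_P$ are $\pm1$.
The formula $\Delta_{K_k}(t)\doteq\Delta_P(t)\Delta_J(t^w)$ now gives
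$\Delta_{K_k}(t)\doteq e(1+\epsilon t+\cdots)$ with $|\epsilon|\le1$,
contrary to Claim~\ref{Alexander}.
\done{Claim~\ref{hyperbolic}}

To rule out symmetries we examine the geodesic which $a_k$ determines on
the base orbifold of $M$. Take a triangle in $\mathbb{H}^2$ with angles
$\pi/2,\pi/r_1,\pi/r_2$. Let $\Gamma^*$ be the group generated by the
reflection $\rho_0$ in its hypotenuse and the reflections $\rho_1,\rho_2$
in its legs. With the legs suitably numbered, $\alpha=\rho_0\rho_1$ and
$\beta=\rho_0\rho_2$ identify $\Gamma$ with the orientation preserving
subgroup of $\Gamma^*$. Let $g_k\in\Gamma$ be the image of $x_k$.

\begin{CL}
\label{axis}
If $k\ge2$, then $g_k$ is a hyperbolic element, and the stabilizer of its
axis in $\Gamma^*$ is $\langle g_k\rangle$.
\end{CL}

\pf
Let $O$ be a ball around the crossing of Claim~\ref{unknot} which contains
$N(l_0)$. The meridian and the longitude of $l_0$, taken on $T_0$, are
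meridians of the two strings of the trivial tangle $(O,O\cap K_0)$, and they
form a free basis of $\pi_1(O-K_0)$. So $\pi_1(T_0)\to\pi_1(O-K_0)$ is an
isomorphism. In homology it takes $x$ and $xy$, which represent $\mu_0$ and
$\mu_1$, to the positive meridians of the two strings.
Another free basis of $\pi_1(O-K_0)$ is $\xi_0,\eta_0$. By Nielsen's
theorem, an automorphism of a free group of rank two which is trivial on
homology is inner. Hence, by Claim~\ref{Seifert}, the pair $(x,xy)$ maps to
$(\beta\alpha,\alpha\beta)$ in $\Gamma$, up to simultaneous conjugation,
interchanging $\alpha$ and $\beta$, and inverting both $\alpha$ and $\beta$.
The last operation is conjugation by $\rho_0$, and the argument below is
unaffected by interchanging $r_1$ and $r_2$. So we may assume that the image
is $(\beta\alpha,\alpha\beta)$. With $\sigma=\rho_0\rho_1\rho_2$, and using
$\rho_1\rho_2=\rho_2\rho_1$, we find
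\[
xy\mapsto\alpha\beta,\qquad
xy^2=(xy)x^{-1}(xy)\mapsto
\alpha(\beta\alpha^{-1}\beta^{-1}\alpha)\beta=\alpha\sigma\sigma\beta .
\]
For $k\ge2$, $x_{k-1}$ is a positive word which begins with $x$ and contains
$y$. By \eqref{psi}, $x_k$ is then a product of blocks $xy$ and $xy^2$, and
the latter occurs. Thus $g_k$ is a product of blocks $\alpha\beta$ and
$\alpha\sigma\sigma\beta$, and the latter occurs. Repeating this word gives
a bi-infinite sequence $\mathcal S$ in the letters $\alpha,\beta,\sigma$.

The $\Gamma^*$-translates of the hypotenuse $E$, which we call
\textit{edges}, cut $\mathbb{H}^2$ into rhombi. Each edge joins a vertex
fixed by a conjugate of $\alpha$ to one fixed by a conjugate of $\beta$.
At a vertex of order $r\in\{r_1,r_2\}$ the rhombi have angle $2\pi/r$.
Applying the successive partial products of $\mathcal S$ to $E$, we get a
sequence of edges $E_i$ $(i\in\Z)$ which is shifted by $g_k$.
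The edges $E_i$ and $E_{i+1}$ are sides of one rhombus. They share the
$\alpha$-vertex, share the $\beta$-vertex, or are opposite, according as the
corresponding letter is $\alpha$, $\beta$ or $\sigma$. Their convex hull
$P_i$ is half of the rhombus in the first two cases and all of it in the
third. The polygons $P_{i-1}$ and $P_i$ lie on opposite sides of $E_i$.

Glue the $P_i$ along the $E_i$ to form a strip, and consider a vertex of
order $r$ on its boundary. Since $\alpha\alpha$ and $\beta\beta$ do not
occur in $\mathcal S$, the vertex lies on one or two of the $E_i$.
In the first case the angle of the strip there is at most $4\pi/r$.
In the second it is at most $2\pi/r+2\pi/r+\pi/r$, because
$\sigma\alpha\sigma$ and $\sigma\beta\sigma$ do not occur. So all angles are
at most $\pi$, and the strip embeds in $\mathbb{H}^2$ as a closed convex
set. As $g_k$ shifts the strip, it has infinite order. Hence it is
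hyperbolic, and its axis lies in the strip. Since $\sigma$ occurs, each
boundary component of the strip contains a vertex of order $r_2>5$, where
the angle is less than $\pi$. It follows that the axis lies in the interior
of the strip. So the axis misses all vertices, and the edges it crosses are
precisely the $E_i$, in order.

Let $\rho\in\Gamma^*$ preserve the axis. It permutes the $E_i$ and preserves
the two kinds of vertices, so it either reverses or shifts $\mathcal S$.
The first is impossible, because $\mathcal S$ contains $\alpha\sigma$ but
not $\sigma\alpha$. A shift takes blocks to blocks, since these begin
exactly at the letters $\alpha$. The element $x_k$ belongs to a basis of
$\pi_1(T)$, so it is not a proper power, and the shift is by a multiple of
the length of the word $g_k$. After multiplying $\rho$ by a power of $g_k$,
it fixes the endpoints of every $E_i$, and is the identity.
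\done{Claim~\ref{axis}}

\begin{CL}
\label{symmetry}
$K_k$ has no symmetry if $k\ge2$.
\end{CL}

\pf
A symmetry of $K_k$ preserves every slope on the boundary of an invariant
tubular neighborhood. So it induces a periodic diffeomorphism
$\phi\neq\mathrm{id}$ of $M$ with $\phi(a_k)=a_k$. Since $H_1(M)$ is finite
and the base orbifold is hyperbolic, $M$ has
$\widetilde{SL}_2(\mathbb R)$-geometry. By Meeks and Scott
\cite[Theorem 2.1]{MS}, we may choose the geometric structure so that $\phi$
is an isometry.

Every isometry of $\widetilde{SL}_2(\mathbb R)$ descends to $\mathbb{H}^2$,
and those which descend to the identity form a group isomorphic to
$\mathbb R$ \cite{Sc}. By the rigidity of triangle groups, we may assume
that $\pi_1(M)$ acts on $\mathbb{H}^2$ through the action of $\Gamma$
described above. The normalizer of $\Gamma$ in the isometry group of
$\mathbb{H}^2$ is $\Gamma^*$, because $2,r_1,r_2$ are distinct.

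Let $\tilde a$ be a component of the preimage of $a_k$ in the universal
cover whose stabilizer is $\langle x_k\rangle$, and let $\tilde\phi$ be a
lift of $\phi$ preserving $\tilde a$. The induced isometry of $\mathbb{H}^2$
normalizes both $\Gamma$ and $\langle g_k\rangle$. By Claim~\ref{axis} it is
a power of $g_k$, and by changing the lift we make it the identity.
Some positive power of $\tilde\phi$ is a covering transformation. It
preserves $\tilde a$, so it is a power of $x_k$. It acts trivially on
$\mathbb{H}^2$ and $g_k$ has infinite order, so it is trivial.
As $\mathbb R$ is torsion free, $\tilde\phi$ is the identity, a
contradiction.
\done{Claim~\ref{symmetry}}

\section{Seiferters and Alexander polynomials}

An \textit{L-space} is a rational homology sphere whose Heegaard Floer
homology $\widehat{HF}$ is $\Z$ in each $\mathrm{Spin}^c$ structure.
Lens spaces and $S^3$ are L-spaces, and the notion does not depend on
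orientation.

Let $Y$ be a compact, connected, oriented $3$-manifold with torus boundary
which has at least two L-space fillings. Then $H_1(Y)$ is the sum of $\Z$
and a finite group; call the projection to $\Z$ the \textit{degree}.
We use the following results of \cite[Section 1]{RR}.
\begin{itemize}
\item[(a)] Suitably normalized, the Turaev torsion of $Y$ is
$\tau(Y)=\sum_{h\in S}[h]$. Here $S\subset H_1(Y)$ consists of elements of
nonnegative degree, contains all but finitely many of these, and contains
$0$.
\item[(b)] The L-space slopes of $Y$ form an interval which misses the
rational longitude. If $\gamma\in H_1(\partial Y)$ has positive degree and
its slope is interior to this interval, then its image in $H_1(Y)$ is not of
the form $h'-h$ with $h\in S$ and $h'\notin S$. In other words,
$S+\gamma\subset S$.
\item[(c)] Every Seifert fiber space over the disk has at least two L-space
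fillings.
\end{itemize}

\begin{LM}
\label{semigroup}
Let $\gamma_1,\gamma_2$ be a basis of $H_1(\partial Y)$ consisting of
L-space slopes, with degrees $p,q>0$. Then
$S+i\gamma_1+j\gamma_2\subset S$ for all $i,j\ge1$.
If $H_1(Y)$ is infinite cyclic, with generator $z$ of degree one, then
\begin{enumerate}
\item $1/(1-z)-\tau(Y)$ is a sum of distinct powers $z^i$ with
$1\le i\le pq$, and
\item $(1-z^{p+q})\tau(Y)$ is a sum of $p+q$ powers $z^i$ with
$0\le i\le pq+p+q$.
\end{enumerate}
\end{LM}

\pf
The slopes $i\gamma_1+j\gamma_2$ lie in the open arc between $\gamma_1$ and
$\gamma_2$ which misses the rational longitude. So (b) gives the first
assertion. If $H_1(Y)=\Z$, then $H_1(\partial Y)\to H_1(Y)$ is onto, so $p$
and $q$ are coprime. Every integer greater than $pq$ is then $ip+jq$ with
$i,j\ge1$, and (1) follows since $0\in S$. Finally, $S$ meets each residue
class modulo $p+q$ in an arithmetic progression of difference $p+q$ whose
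first term is at most $pq+p+q$. This gives (2).
\done{Lemma~\ref{semigroup}}

Now let $M$, $f$ and $K\cup c$ be as in Theorem~\ref{bound}. Orient the link
so that $w=\mathrm{lk}(K,c)\ge0$. In this section $t$ and $s$ denote the
meridians of $K$ and $c$, and $\Delta(t,s)$ is the Alexander polynomial of
$K\cup c$. Since $c$ is trivial, the Torres formula \cite{To} reads
\begin{equation}
\label{Torres}
\Delta(1,s)\doteq\frac{s^w-1}{s-1},\qquad
\Delta(t,1)\doteq\frac{t^w-1}{t-1}\,\Delta_K(t).
\end{equation}

Let $D$ be the exterior of $f$ in $M$, which we identify with the exterior
of $c$ in $(K;n)$. Write $D(u/v)$ for its filling along the slope $u/v$ of
$c\subset S^3$, where $u,v$ are coprime. Then $|H_1(D(u/v))|=|nu-vw^2|$.

Fix a longitude of $f$. By (b) and (c), in the resulting coordinate there is
a compact interval $J_0\subset\mathbb R$, of some length $\epsilon>0$, whose
rational points are L-space slopes of $D$. The order of the first homology
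of these fillings is at most a constant $C$ times the denominator of the
slope. The coordinate given by $c$ differs from the fixed one by a sign and
an integer translation. So $J_0$ becomes an interval $J$ of length
$\epsilon$ such that
\begin{equation}
\label{interval}
D(u/v)\text{ is an L-space and }|nu-vw^2|\le C|v|
\quad\text{for all }u/v\in J .
\end{equation}
The constants $\epsilon$ and $C$ depend only on $(M,f)$. For a given $w$
there are only finitely many possibilities for $J$, since $J$ lies within
distance $C/n$ of $w^2/n$.

For $u/v\in J$ with $u>0$, let $Y$ be obtained from the exterior of $K$ by
$u/v$-surgery on $c$. The key observation is that $Y$ has two L-space
fillings at distance one. The slope $n$ of $K$ gives $D(u/v)$, and the
meridian of $K$ gives a lens space or $S^3$ because $c$ is trivial.
Thus Lemma~\ref{semigroup} applies to $Y$.

Suppose in addition that $w>0$ and $\gcd(u,w)=1$; we then call $(u,v)$
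\textit{admissible}. In this case $H_1(Y)$ is infinite cyclic, with a
generator $z$ such that $t=z^u$ and $s=z^{-vw}$. The core of the surgery on
$c$ has class $z^{\pm w}$, and the slope $n$ of $K$ has class $t^ns^w$.
So the degrees in Lemma~\ref{semigroup} are $p=u$ and $q=|nu-vw^2|$, and
\eqref{glue} gives
\begin{equation}
\label{key}
\Delta(z^u,z^{-vw})\doteq(1-z^w)\,\tau(Y).
\end{equation}

\medskip

\noindent
\textit{Proof of Theorem} \ref{bound}.
By Claim~\ref{linking} below, only finitely many pairs $(w,J)$ occur for the
given $(M,f)$. Claims~\ref{nonzero} and \ref{zero} bound $\br\Delta_K$ for
each of them.
\done{Theorem~\ref{bound}}

\begin{CL}
\label{linking}
The linking number $w$ is bounded in terms of $(M,f)$.
\end{CL}

\pf
We may assume that $w>0$ and $(w^2-C)/n\ge 2w$. Then $u/v\ge2w$ on $J$.
Let $\omega$ be the number of primes dividing $w$. By inclusion-exclusion,
among $\ell$ consecutive integers at least $2^{-\omega}\ell-2^\omega$ are
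coprime to $w$. So any $4^\omega+1$ consecutive integers include one which
is coprime to $w$. Apply this to the integers in $v_0J$, where
$v_0=\lceil(4^\omega+2)/\epsilon\rceil$, and reduce the resulting fraction.
We obtain an admissible pair $(u,v)$ with $0<v\le v_0$.
Only six primes are less than $16$, so $4^\omega\le4^6\sqrt w$.
Hence \eqref{interval} gives $q\le C'\sqrt w$, where $C'$ depends only on
$(M,f)$.

Choose a $u$-th root of unity $z$ with $z^w=e^{2\pi i/u}$. Then
$|1-z|\ge4/u$, so Lemma~\ref{semigroup}(1) shows that the rational function
$\tau(Y)$ has absolute value at most $u/4+uq$ at $z$.
Evaluate \eqref{key} at $z$. By \eqref{Torres} and $vw/u\le1/2$,
\[
\frac{2w}{\pi}\le\frac{\sin(\pi vw/u)}{\sin(\pi v/u)}
=|\Delta(1,e^{-2\pi iv/u})|
\le\frac{2\pi}{u}\Bigl(\frac u4+uq\Bigr)
\le\frac\pi2+2\pi C'\sqrt w .
\]
This bounds $w$.
\done{Claim~\ref{linking}}

\begin{CL}
\label{nonzero}
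If $w>0$, then $\br\Delta_K$ is bounded in terms of $n$, $w$ and $J$.
\end{CL}

\pf
Shrink $J$ so that it contains neither $0$ nor $w^2/n$. Consider the
nonempty open cone
\[
\Omega=\{(a,b)\in\mathbb R^2 : a>0,\ b\ne0,\ -wa/b\in\mathrm{int}J\}.
\]
The function $na+wb$ has a constant sign $\eta=\pm1$ on $\Omega$. The rays
through the points $(u,-vw)\in\Omega$ with $(u,v)$ admissible are dense in
$\Omega$. Put
\[
F(t,s)=\bigl(1-t\,(t^ns^w)^\eta\bigr)\,\Delta(t,s),
\]
which is nonzero by \eqref{Torres}. For admissible $(u,v)$, \eqref{key} gives
\begin{equation}
\label{F}
F(z^u,z^{-vw})\doteq(1-z^w)(1-z^{p+q})\,\tau(Y).
\end{equation}

We first bound the number of terms of $F$. Put $z=e^{i\theta}$ with
$\theta>0$. By Lemma~\ref{semigroup}(2), the absolute value of \eqref{F} is
at most $w\theta(p+q)$. With $(a,b)=(u\theta,-vw\theta)$ this says
\[
|F(e^{ia},e^{ib})|\le w\,(a+|na+wb|).
\]
By continuity the inequality holds on all of $\Omega$. Now $\Omega$ contains
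a translate of $[0,2\pi]^2$. Hence $|F|$ is bounded on the whole torus
$|t|=|s|=1$ by a constant depending only on $n,w,J$. By Parseval's identity
the sum of the squares of the coefficients of $F$ is bounded too. As these
are integers, $F$ has at most $\ell$ terms, where $\ell$ depends only on
$n,w,J$.

Fix $\ell^2+2$ distinct admissible pairs, independently of the link.
Two distinct monomials in $t,s$ have the same image under
$(t,s)\mapsto(z^u,z^{-vw})$ for at most one of these pairs. So for at least
two of the pairs, all terms of $F$ have distinct images. For each of these
two, \eqref{F} and Lemma~\ref{semigroup}(2) show that the linear form
$ui-vwj$ varies by at most $w+pq+p+q$ over the terms $t^is^j$ of $F$.
The two forms are linearly independent and belong to a fixed finite set.
Therefore the breadth of $F$ in the variable $t$ is bounded in terms of
$n,w,J$. The same is then true of its factor $\Delta$, and by
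\eqref{Torres} of $\Delta_K$.
\done{Claim~\ref{nonzero}}

\begin{CL}
\label{zero}
If $w=0$, then $\br\Delta_K\le2n+1$.
\end{CL}

\pf
Take any $u/v\in J$ with $u>0$. Now $H_1(Y)=\Z\oplus\Z/u$, with generators
$t$ and $s$, and the two L-space slopes have classes $t$ and $t^n$.
For $j\in\Z/u$ let $S_j=\{i: t^is^j\in S\}$, and let $\nu_j$ be the number
of nonnegative integers not in $S_j$, which is finite by (a).
By Lemma~\ref{semigroup}, if $i\in S_j$ then $S_j$ contains every integer
greater than $i+n$. Since $0\in S_0$, we have $\nu_0\le n$.

Let $\zeta\ne1$ be a $u$-th root of unity. Substituting $s=\zeta$ in
$\tau(Y)$ gives the polynomial
\[
-\sum_{j}\zeta^j\sum_{i\ge0,\ i\notin S_j}t^i .
\]
The core of the surgery on $c$ generates $\Z/u$. So by \eqref{glue} this
polynomial equals $\Delta(t,\zeta)$ up to a nonzero constant and a power of
$t$. By \eqref{Torres} it vanishes at $t=1$. Thus $\sum_j\nu_j\zeta^j=0$ for
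all such $\zeta$, and the $\nu_j$ are all equal. Hence each $S_j$ has an
element which is at most $n$, and so contains every integer greater than
$2n$. It follows that $(1-t)\tau(Y)|_{s=1}$ is a polynomial of degree at
most $2n+1$.

Up to a unit of $\mathbb Q[t^{\pm1}]$, this is the Alexander polynomial of
the null-homologous knot $K$ in the result of $u/v$-surgery on $c$.
Since $w=0$, $K$ has a Seifert surface disjoint from $c$. Let $V$ be a
Seifert matrix for it in $S^3$, and let $\mathbf x$ be the column of linking
numbers of the basis curves with $c$. After the surgery the Seifert matrix
is $V-(v/u)\mathbf x\mathbf x^T$. As $\mathbf x\mathbf x^T$ has rank at most
one,
\[
\det\Bigl(tV-V^T-\frac vu(t-1)\mathbf x\mathbf x^T\Bigr)
=\det(tV-V^T)+\frac vu\,P(t)
\]
for a polynomial $P$ independent of $u/v$. For all but at most two values of
$v/u$, neither extreme term of $\det(tV-V^T)\doteq\Delta_K(t)$ cancels in
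this sum. Choosing such a value gives $\br\Delta_K\le2n+1$.
\done{Claim~\ref{zero}}

\section{Remarks and questions}

The vertices of the \textit{Seifert Surgery Network} \cite{DMM} are the
integral Seifert surgeries, and its edges correspond to single twists along
seiferters or along annuli cobounded by seiferters. It has been asked
whether every vertex can be joined to a surgery on a torus knot; see
\cite{DMM} and \cite{DEMM}. Both ends of an edge have seiferters, so the
surgeries of Theorem~\ref{main} are isolated vertices. Thus the answer is
negative, and the network has infinitely many components.

The proof of Theorem~\ref{bound} uses the Seifert fibration only through
(c). The theorem therefore holds for any knot $f$ in a rational homology
sphere whose exterior has two L-space fillings. One may hope for a stronger
conclusion.

\begin{Q}
In Theorem~\ref{bound}, are there only finitely many knots $K$ for each pair
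$(M,f)$?
\end{Q}

Our method says nothing about the slope $0$, since $(K;0)$ determines
$\Delta_K$.

\begin{Q}
If $(K;0)$ is a Seifert fiber space, must this surgery have a seiferter?
\end{Q}

Finally, it was asked in \cite{MMM} whether every knot with a Seifert
fibered surgery has tunnel number at most two. That question is not settled
here.

\end{document}
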